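\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{cons}[thm]{Construction}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathcal G}
\newcommand{\TT}{\mathcal T}
\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\val}{val}

\begin{document}
\title[Quasi-isometry and commensurability]{On quasi-isometry and commensurability of certain right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer in the negative two questions of Huang about when quasi-isometric right-angled Artin groups are commensurable. For certain graphs $\Gamma$ assembled from cliques along cut vertices, we prove that every finitely generated group quasi-isometric to $A_\Gamma$ is commensurable to $A_\Gamma$. In each dimension at least three this gives infinitely many quasi-isometry classes of rigid, one-ended, irreducible right-angled Artin groups with non-adjacent transvections. We also construct a family of graphs of weak type II whose groups are all quasi-isometric, and whose commensurability classes are indexed by the positive rationals modulo squares. Finally, we show that Huang's question on transvections has a positive answer in dimension two.
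\end{abstract}
\maketitle

\section{Introduction}
A finite simplicial graph $\Gamma$ determines a \emph{right-angled Artin group} $A_\Gamma$, with one generator for each vertex and one commutation relation for each edge. The \emph{dimension} of $A_\Gamma$ is the largest number of vertices in a clique of $\Gamma$. Two groups are \emph{commensurable} if they have isomorphic subgroups of finite index. Commensurable groups are quasi-isometric, and this paper is about the converse.

The quasi-isometry classification of right-angled Artin groups has been studied by Behrstock-Neumann \cite{BN}, Bestvina-Kleiner-Sageev \cite{BKS}, Behrstock-Januszkiewicz-Neumann \cite{BJN10}, Huang \cite{H1,H2}, Margolis \cite{Mar} and others. Huang proved that a right-angled Artin group quasi-isometric to $A_\Gamma$ is commensurable to it when $\operatorname{Out}(A_\Gamma)$ is finite, and also when $\Gamma$ has weak type I or type II. On the other hand, the trees of diameter at least three give a single quasi-isometry class \cite{BN}, and Casals-Ruiz, Kazachkov and Zakharov \cite{CKZ} found infinitely many commensurability classes inside it.

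Huang posed two questions about the boundary between these behaviors. A connected graph has \emph{type II} if $\lk(v)\cap\lk(w)$ does not separate it for any two distinct vertices $v,w$. It has \emph{weak type II} if this holds for vertices at distance two. We call $(u,v)$ a \emph{dominated pair} if $u,v$ are distinct non-adjacent vertices with $\lk(u)\subseteq\lk(v)$. These are the pairs that define \emph{non-adjacent transvections} $u\mapsto uv$. A graph of weak type II has no dominated pair.

\begin{ques}[{\cite[Question 1.9]{H2}}]\label{q1}
If $\Gamma$ has weak type II and $A_\Lambda$ is quasi-isometric to $A_\Gamma$, must $A_\Lambda$ be commensurable to $A_\Gamma$?
\end{ques}

\begin{ques}[{\cite[Question 1.10]{H2}}]\label{q2}
Let $\Gamma$ be connected and not a join, and suppose that it has a dominated pair. Is some $A_\Lambda$ quasi-isometric but not commensurable to $A_\Gamma$?
\end{ques}

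We show that both answers are negative.

\subsection{Right-angled Artin groups with non-adjacent transvections}
A \emph{block} of a graph is a maximal connected subgraph with no cut vertex of its own. We call a connected graph $\Gamma$ a \emph{loose block graph} if it contains a triangle and a cut vertex, and every block is complete and contains a vertex that is not a cut vertex of $\Gamma$.

Our approach resembles the method that Nguyen-Tran \cite{NT} used for planar right-angled Coxeter groups. They cut the defining graph into a tree of joins, color a piece black when its weight exceeds its degree, and compare the resulting trees up to the bisimilarity relation of Behrstock-Neumann. We cut $\Gamma$ into its blocks. A block with more vertices than cut vertices plays the role of a black piece. It has a spare direction, and unwrapping that direction in finite covers can turn a bisimilarity into a commensurability.

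In Section~\ref{s:dec} we associate to $\Gamma$ a \emph{minimal graph} $M(\Gamma)$, which is computed from the tree of blocks by color refinement. The condition that $M(\Gamma)$ be \emph{rootable} is given in Definition~\ref{d:root}.

\begin{thm}\label{t:rigid}
Let $\Gamma$ be a loose block graph such that $M(\Gamma)$ is rootable. Then every finitely generated group quasi-isometric to $A_\Gamma$ is commensurable to $A_\Gamma$.
\end{thm}

The smallest interesting example is the \emph{bull}, a triangle with a pendant edge attached at each of two of its vertices.

\begin{cor}\label{c:bull}
Question~\ref{q2} has a negative answer when $\Gamma$ is the bull. In each dimension $n\ge3$ there are infinitely many pairwise non-quasi-isometric counterexamples.
\end{cor}

We remark that the conclusion of Theorem~\ref{t:rigid} covers all finitely generated groups, not only right-angled Artin groups. Huang \cite{H3} proved such rigidity for a class of groups $A_\Gamma$ with finite outer automorphism group. Margolis \cite{Mar} classified the groups of block graphs up to quasi-isometry. The closest precedent for our proof is the theorem of Behrstock-Januszkiewicz-Neumann \cite{BJN09} that quasi-isometric free products of abelian groups are commensurable. The device of unwrapping abelian factors to adjust an Euler characteristic comes from there.

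\subsection{Right-angled Artin groups of weak type II}
For a triple $m=(m_1,m_2,m_3)$ of positive integers we define a graph $\Gamma(m)$. Start with the join of a triangle $x_1,x_2,x_3$ and two non-adjacent vertices $a,b$. For each $i$, add $m_i$ \emph{ears of type $i$}. Such an ear consists of two new vertices $z,z'$ that form a path $a,z,z',b$ and are both joined to $x_i$.

\begin{thm}\label{t:weak}
Each $\Gamma(m)$ has weak type II, and the groups $A_{\Gamma(m)}$ are all quasi-isometric. The groups $A_{\Gamma(m)}$ and $A_{\Gamma(m')}$ are commensurable if and only if $m_1m_2m_3/m'_1m'_2m'_3$ is the square of a rational number.
\end{thm}

In particular, $\Gamma(1,1,1)$ and $\Gamma(1,1,2)$ answer Question~\ref{q1}. All these graphs are trees of joins built from the same kinds of pieces, and they differ only in how often each kind occurs. A quasi-isometry can absorb that difference by stretching the lines $\gen{x_i}$. The stretch factors it needs may be irrational, and a commensuration cannot realize such factors.

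\subsection{Two-dimensional right-angled Artin groups}
For triangle-free graphs, weak type II is the same as type II. So Question~\ref{q1} has a positive answer in dimension two by \cite[Theorem 1.6]{H2}. We prove the same for Question~\ref{q2}, which shows that the bound $n\geq3$ in Corollary~\ref{c:bull} is sharp. The case of trees follows from \cite{BN,CKZ}.

\begin{thm}\label{t:two}
Let $\Gamma$ be a connected, triangle-free graph that is not a join and has a dominated pair. Then the right-angled Artin groups quasi-isometric to $A_\Gamma$ fall into infinitely many commensurability classes.
\end{thm}

The groups in Theorem~\ref{t:weak} have dimension four. We do not know the answer to Question~\ref{q1} in dimension three.

\subsection{Overview}
Section~\ref{s:pre} collects the results that we quote. Section~\ref{s:dec} describes the decomposition of a loose block graph. Theorem~\ref{t:rigid} and Corollary~\ref{c:bull} are proved in Section~\ref{s:rigid}, Theorem~\ref{t:weak} in Section~\ref{s:weak}, and Theorem~\ref{t:two} in Section~\ref{s:two}.

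\section{Preliminaries}\label{s:pre}

\subsection{Right-angled Artin groups and their parabolic subgroups}
For a set $T$ of vertices, $A_T$ is the subgroup generated by $T$, and $T^\perp$ is the set of vertices adjacent to every vertex of $T$. Conjugates of the subgroups $A_T$ are called \emph{parabolic}. They are undistorted. We use the following standard facts, often without reference.

\begin{prop}[{\cite{Ser}, \cite[Section 3]{AM}}]\label{p:par}
\leavevmode
\begin{enumerate}
\item An intersection of parabolic subgroups is parabolic.
\item If a conjugate of $A_{T'}$ lies in $A_T$, then $T'\subseteq T$ and the conjugating element can be chosen in $A_T$.
\item The normalizer of $A_T$ is $A_T\times A_{T^\perp}$.
\item Roots in $A_\Gamma$ are unique, and a parabolic subgroup contains all roots of its elements.
\item The centralizer of a cyclically reduced element $g\ne1$ with support $T$ is $R\times A_{T^\perp}$. Here $R\le A_T$ is free abelian, and it is cyclic if $T$ spans no edge.
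\end{enumerate}
\end{prop}

Let $K$ have finite index in $A_\Gamma$. By (4), a parabolic subgroup $P$ is determined by $K\cap P$. Inclusion and commutation of parabolic subgroups can be tested after intersecting with $K$. An element of $K$ normalizes $P$ if and only if it normalizes $K\cap P$.

\begin{lem}[\cite{BKS}]\label{l:double}
Let $A_\Gamma\to\ZZ/k$ send a vertex $v$ to $1$ and the other vertices to $0$. The kernel is the right-angled Artin group of the union of $k$ copies of $\Gamma$ along the closed star of $v$.
\end{lem}

\begin{thm}[{\cite[Theorem 1.11]{H2}}]\label{t:huang}
Suppose that $\Gamma$ and $\Lambda$ have no dominated pairs. Then a quasi-isometry $A_\Gamma\to A_\Lambda$ takes each coset $gA_\sigma$, with $\sigma$ a maximal clique, to within finite Hausdorff distance of a coset of the same kind.
\end{thm}

\subsection{Graphs of groups and their covers}
We identify the vertices and edges of a Bass-Serre tree with left cosets of vertex and edge groups. A graph of groups is \emph{irreducible} if no edge with distinct endpoints has its group mapped onto the group of an endpoint.

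\begin{thm}[{Mosher-Sageev-Whyte \cite[Theorems 1.5--1.7]{MSW}}]\label{t:msw}
Let $G$ be the fundamental group of a finite graph of groups with infinite cyclic edge groups and free abelian vertex groups of rank at least three. Let $\phi\colon H\to G$ be a quasi-isometry from a finitely generated group. Then $H$ splits as a finite irreducible graph of finitely generated groups, and there is a constant $C$ with the following property. Each coset of a vertex or edge group of $H$ is taken by $\phi$ to within Hausdorff distance $C$ of such a coset in $G$, and every such coset in $G$ arises in this way. If $H$ already has a splitting of the same kind as $G$, then that splitting may be used.
\end{thm}

This is a special case of the cited theorems. Their hypotheses hold because the edge groups have codimension at least two, so the depth zero rafts are single vertices and the crossing graphs are empty.

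Recall also that a subgroup lies in a bounded neighborhood of another exactly when one of its finite index subgroups is contained in the other \cite[Section 2]{MSW}, and that a group quasi-isometric to $\ZZ^n$ is virtually $\ZZ^n$ \cite{DK}.

\begin{thm}[Leighton \cite{Lei}, see also \cite{Neu}]\label{t:lei}
Two finite connected vertex-colored graphs with isomorphic colored universal covers have a common finite colored cover.
\end{thm}

\subsection{Weighted graphs and bisimilarity}
We use a variant of the notion of bisimilarity in \cite{BN,NT}.

\begin{defn}
A \emph{weighted graph} is a connected bipartite graph, possibly with multiple edges, whose two kinds of vertices are called \emph{pieces} and \emph{axes}. Each piece $B$ has finite valence and a positive integer \emph{weight} $w(B)$. A \emph{weak covering} is a graph map that preserves pieces, axes and weights, is bijective on the edges at each piece, and is surjective on the edges at each axis.
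\end{defn}

We color the vertices in stages. At stage zero, a piece is colored by its weight and all axes receive one further color. At each later stage, a piece records its previous color and the \emph{multiset} of previous colors at the other ends of its edges. An axis records its previous color and the \emph{set} of previous colors of its neighbors. The sequence of colors of a vertex is its \emph{type}. Weak coverings preserve types.

On a finite graph $\Delta$ the partition into colors stabilizes. Hence all pieces of type $\tau$ have the same number $\mu(\tau,\alpha)$ of edges to axes of type $\alpha$, and axes of the same type are adjacent to the same types.

\begin{defn}\label{d:root}
The \emph{minimal graph} $M(\Delta)$ has the types as vertices, with one edge between $\tau$ and $\alpha$ whenever $\mu(\tau,\alpha)>0$. It is labeled by the weights and the numbers $\mu$. It is \emph{rootable} if it is a tree that can be rooted at a piece so that $\mu(\tau,\alpha)=1$ whenever $\alpha$ is the parent of $\tau$.
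\end{defn}

If one weighted graph weakly covers two finite graphs $\Delta$ and $\Delta'$, then they have the same types, and so $M(\Delta)=M(\Delta')$.

\section{Graph decomposition}\label{s:dec}

In this section we introduce the graphs of groups that arise from loose block graphs and from their finite covers.

\begin{defn}
A \emph{coordinate graph of groups} $\GG$ is a finite connected graph of groups of the following kind. Each vertex group is free abelian with a chosen basis, and has rank one or rank at least three. Each edge group is infinite cyclic, with a generator that maps to a basis element at both ends. The vertices of rank at least three are the \emph{pieces}. We require at least one piece and at least one edge.

A \emph{slot} is a vertex together with a basis element that is hit by some edge. The edges of $\GG$ join slots to slots, and the components of the resulting graph are the \emph{axes}. The \emph{decomposition graph} $\Delta(\GG)$ is the weighted graph on the pieces and axes in which each slot at a piece gives an edge from that piece to the axis containing the slot. The weight of a piece is its rank.
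\end{defn}

For an axis $c$, let $r(c)$ be its first Betti number, let $\val(c)$ be its valence in $\Delta(\GG)$, and put $k(c)=\val(c)+r(c)-1$. Counting cells gives
\begin{equation}\label{e:k}
k(c)=\#\{\text{edges of }c\}-\#\{\text{vertices of rank one in }c\}.
\end{equation}
A piece is \emph{black} if its weight exceeds its valence in $\Delta(\GG)$. We call $\GG$ \emph{loose} if all pieces are black and $k(c)\ge1$ for all axes $c$.

From the pair $(\Delta,r)$ we build a space $X(\Delta,r)$. Take a torus of dimension $w(B)$ for each piece $B$ and a circle for each axis $c$. Join the circle of $c$ to itself by $r(c)$ annuli, preserving orientation. For each edge between $B$ and $c$, join the circle of $c$ by an annulus to a coordinate circle of the torus of $B$, using different coordinates for different edges.

\begin{lem}\label{l:model}
We have $\pi_1\GG\cong\pi_1X(\Delta(\GG),r)$. If $\hat\Delta$ is a finite cover of $\Delta$, with the weights and $r$ pulled back, then $X(\hat\Delta,r)$ is a finite cover of $X(\Delta,r)$.
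\end{lem}

\begin{proof}
The graph of spaces of $\GG$ is obtained from the tori of the pieces by attaching $c\times S^1$ along the slots at pieces, for each axis $c$. Relative to these slots, the graph $c$ is homotopy equivalent to a star with $r(c)$ loops at its center. This proves the first statement. For the second, pull back the cover along the natural map $X(\Delta,r)\to\Delta$.
\end{proof}

Now let a group $H$ act on a tree with two-ended edge stabilizers, and with vertex stabilizers that are virtually free abelian of rank one or at least three. We define the \emph{incidence graph} $\II(H)$. Its pieces are the vertices of rank at least three, weighted by rank. Its axes are the classes of edges, where two edges are equivalent if the intersection of their stabilizers is infinite. A piece is joined to an axis if it is fixed by an infinite subgroup of one of those edge stabilizers.

The edges of an axis form a subtree, and the pieces joined to the axis are the pieces in this subtree. Passing to a finite index subgroup of $H$ does not change $\II(H)$.

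\begin{lem}\label{l:weak}
If $\GG$ is a coordinate graph of groups, then $\II(\pi_1\GG)$ weakly covers $\Delta(\GG)$.
\end{lem}

\begin{proof}
Two edges at a vertex of the Bass-Serre tree belong to the same axis exactly when they leave it through the same slot. So each axis of $\II(\pi_1\GG)$ projects into one axis of $\GG$, and the axes at a piece correspond bijectively to its slots. Paths in an axis of $\GG$ lift to any axis above it, which gives surjectivity at the axes.
\end{proof}

\begin{cons}\label{c:dec}
Let $\Gamma$ be a loose block graph. Its blocks with two vertices are pendant edges, and every cut vertex lies in a larger block. Take a vertex with group $A_B$ for each block $B$ with at least three vertices. For each cut vertex $c$, choose one such block $B(c)$ containing $c$. Join $B(c)$ to each other such block containing $c$, and add a loop at $B(c)$ for each pendant edge at $c$. All of these edges have group $\gen c$.

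The result is a loose coordinate graph of groups with fundamental group $A_\Gamma$. Its decomposition graph $\Delta(\Gamma)$ is the tree of blocks and cut vertices of $\Gamma$, with the pendant edges omitted. We put $M(\Gamma)=M(\Delta(\Gamma))$.
\end{cons}

\section{Right-angled Artin groups with non-adjacent transvections}\label{s:rigid}

The proof of Theorem~\ref{t:rigid} has two parts. We first describe all groups quasi-isometric to $A_\Gamma$, and then we construct common finite covers.

\subsection{Groups quasi-isometric to $A_\Gamma$}
The choice of compatible lattices in Step 3 below is in the spirit of the work of Hoda-Wise-Woodhouse \cite{HWW} on tubular groups.

\begin{prop}\label{p:virt}
Let $\Gamma$ be a loose block graph and let $H$ be a finitely generated group quasi-isometric to $A_\Gamma$. Then $H$ has a finite index subgroup $\pi_1\GG$, where $\GG$ is a loose coordinate graph of groups with $M(\Delta(\GG))=M(\Gamma)$.
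\end{prop}

\begin{proof}
Apply Theorem~\ref{t:msw} to Construction~\ref{c:dec} and a quasi-isometry $\phi\colon H\to A_\Gamma$. Let $\TT$ be the Bass-Serre tree of $H$, with stabilizers $H_v$ and $H_e$. Each stabilizer is undistorted and virtually free abelian, of the same rank as the corresponding coset in $A_\Gamma$.

\smallskip\noindent
\emph{Step 1: The incidence graphs.}
Let $P$ be a coset of a vertex group of $A_\Gamma$. Distinct vertex stabilizers in $A_\Gamma$ have cyclic intersection, so $P$ is not coarsely contained in any other coset of a vertex or edge group. It follows that the vertices and edges of $\TT$ corresponding to $P$ form a subtree. This subtree is finite, because its cosets are at uniformly bounded Hausdorff distance from one another and therefore all meet one finite ball of $H$. We collapse each of these subtrees to a point.

Now all edge stabilizers of $\TT$ are two-ended. The map $\phi$ induces bijections on pieces and on axes. It preserves ranks and coarse containment, so $\II(H)\cong\II(A_\Gamma)$. By irreducibility, every vertex of $\TT$ of rank one has valence at least two.

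\smallskip\noindent
\emph{Step 2: The axes at a piece are linearly independent.}
Choose equivariantly a free abelian normal subgroup $L_v$ of finite index in each $H_v$. Fix a piece $v$, and let $Z_1,\dots,Z_m\le L_v$ be infinite cyclic subgroups representing the axes at $v$. After a translation, $\phi$ is close on $L_v$ to a quasi-isometry $\psi\colon L_v\to A_B$ that takes $Z_i$ near $\gen{c_i}$. Here $c_1,\dots,c_m$ are the cut vertices in the block $B$.

For $\lambda\in L_v$, the coset $\lambda Z_i$ is uniformly close to a coset of an edge group. So $\psi(\lambda Z_i)$ is uniformly close to some $g\gen c$, where $c$ is a cut vertex and $g$ is uniformly close to $\psi(\lambda)$. This coset is at finite Hausdorff distance from $\gen{c_i}$, so $c=c_i$ and $g$ commutes with $c_i$. Since $\psi(\lambda)$ also commutes with $c_i$, the set $\psi(\lambda Z_i)$ is uniformly close to $\psi(\lambda)\gen{c_i}$. By induction on $i$, the set $\psi(Z_1\cdots Z_i)$ is at finite Hausdorff distance from $\gen{c_1,\dots,c_i}$. Hence $Z_1\cdots Z_m$ has rank $m$.

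\smallskip\noindent
\emph{Step 3: Compatible subgroups of finite index.}
For an edge $e$ with endpoints $v,v'$, the group $L_e=H_e\cap L_v\cap L_{v'}$ is infinite cyclic. Let $\ell_e$ be the stable length $\lim_j d(1,h^j)/j$ of a generator $h$. It is positive and depends only on the orbit of $e$. Divide the finitely many numbers $\ell_e$ into classes of rational multiples, and choose a common integer multiple of the numbers in each class. Let $Z_e\le L_e$ be the subgroup whose generator has the chosen multiple as its stable length. This choice is equivariant.

Suppose that $e$ and $e'$ meet at $v$ and lie in the same axis. Then $Z_e$ and $Z_{e'}$ are cyclic subgroups of the free abelian group $L_v$ with n-dimensional span for $n=1$, and their generators have equal stable length. So $Z_e=Z_{e'}$.

If $v$ has rank one, let $N_v$ be the common group $Z_e$ of the edges at $v$. If $v$ is a piece, let $Z_1,\dots,Z_m$ be the distinct groups $Z_e$ at $v$. They are independent by Step 2, and $H_v$ permutes them. As $H_v$ acts on $L_v\otimes\QQ$ through a finite group, their span has an invariant complement $W$, which we choose equivariantly. Put
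\[N_v=Z_1\oplus\dots\oplus Z_m\oplus(W\cap L_v).\]
In both cases $N_v$ is normal of finite index in $H_v$, and $N_v\cap H_e=Z_e$ for every edge $e$ at $v$.

Thus $H$ maps to the fundamental group of a finite graph of the finite groups $H_v/N_v$ and $H_e/Z_e$. That group is virtually free. The preimage $H_1$ of a torsion-free normal subgroup of finite index meets each $H_v$ in $N_v$ and each $H_e$ in $Z_e$.

\smallskip\noindent
\emph{Step 4: The coordinate graph of groups.}
We can choose bases of the vertex groups of $H_1\backslash\TT$ so that each edge generator maps to a basis element or its inverse at each end. Give an edge the sign $+1$ if the two ends agree in this respect, and $-1$ otherwise. Pass to a component of the double cover defined by these signs, and invert the bases on the second sheet. We obtain a coordinate graph of groups $\GG$ whose fundamental group has finite index in $H$.

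By Step 1 and Lemma~\ref{l:weak}, one graph weakly covers both $\Delta(\GG)$ and $\Delta(\Gamma)$. So the minimal graphs agree, and all pieces of $\GG$ are black. Every axis $c$ contains a slot at a piece, and its vertices of rank one have valence at least two. Hence $c$ has more edges than vertices of rank one, and $k(c)\ge1$ by \eqref{e:k}.
\end{proof}

\subsection{Common finite covers}

\begin{prop}\label{p:cover}
Let $\GG$ and $\GG'$ be loose coordinate graphs of groups whose decomposition graphs have the same rootable minimal graph $M$. Then $\pi_1\GG$ and $\pi_1\GG'$ are commensurable.
\end{prop}

\begin{proof}
Put $\Delta=\Delta(\GG)$. We will replace $X(\Delta,r)$ by a finite cover whose local structure depends only on $M$ and two constants.

We first find positive integers $y(B)$ and $y(c)$, for the pieces and axes of $\Delta$, such that
\begin{equation}\label{e:bal}
\sum_{\substack{\text{edges from $c$ to}\\ \text{pieces $B$ of type }\tau}}y(B)=y(c)
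\end{equation}
for each axis $c$ and each type $\tau$ adjacent to it. Set $y=1$ on the pieces of the root type, and work away from the root of $M$. For an axis $c$ of type $\alpha$, define $y(c)$ by \eqref{e:bal} with $\tau$ the parent of $\alpha$. If $\tau$ is a child of $\alpha$, then each piece of type $\tau$ has exactly one edge to an axis of type $\alpha$. So we may divide $y(c)$ equally among the pieces of type $\tau$ adjacent to $c$. Finally we clear denominators.

Let $D$ be a common multiple of the numbers $y(c)$, let $C$ be a sufficiently divisible positive integer, and put
\[f(c)=\frac{Dk(c)}{y(c)},\qquad d(c)=\frac{C}{k(c)},\qquad x(B)=\frac{C}{y(B)}.\]
We require that $d(c)$ be an integer, and that $x(B)$ be an even multiple of the product of the numbers $f(c)$ over the edges at $B$. For an edge $e$ between $B$ and $c$, put
\[s(e)=\frac{x(B)}{f(c)},\qquad q(e)=\frac{Dy(B)}{y(c)}.\]
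Then $s(e)$ is even, $q(e)$ is an integer, and $q(e)s(e)=d(c)$.

We now build a cover of degree $DC$. The torus of $B$ has a cover of degree $x(B)$ that unwraps the coordinate circle of each edge to an axis $c$ exactly $f(c)$ times. Indeed, $B$ is black, so a coordinate not used by any edge can be unwrapped to supply the rest of the degree. Take $Dy(B)$ copies of this cover. In each copy, the coordinate circle of $e$ lifts to $s(e)$ parallel circles of degree $f(c)$.

Over the circle of $c$, take $y(c)$ \emph{packets}, each consisting of $d(c)$ circles of degree $f(c)$ indexed by $\ZZ/d(c)$. Lift each of the $r(c)$ annuli so that it joins circle $j$ to circle $j+1$ in every packet. For an edge $e$ between $B$ and $c$, assign $q(e)$ of the tori over $B$ to each packet, using each torus once. Cut $\ZZ/d(c)$ into $q(e)$ intervals of length $s(e)$. Lift the annulus of $e$ so that it joins the circles in each interval to the $s(e)$ parallel circles in one assigned torus.

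If $r(c)=0$, then $\val(c)\geq2$. In this case we start the intervals at even positions for one edge and at odd positions for another, so that any two consecutive circles of a packet are joined to a common slot. Hence in all cases each packet determines exactly one axis of the cover.

Let $\tilde\GG$ be the coordinate graph of groups of a component of this cover. Color each vertex of $\Delta(\tilde\GG)$ by the type of its image in $\Delta$. A piece of color $\tau$ has the weight of $\tau$, and has $\mu(\tau,\alpha)$ edges to axes of color $\alpha$. An axis $\tilde c$ of color $\alpha$ has exactly $D$ edges to pieces of each adjacent color, by \eqref{e:bal}. By \eqref{e:k}, we have $k(\tilde c)=d(c)k(c)=C$. Therefore
\[r(\tilde c)=C+1-D\cdot(\text{valence of $\alpha$ in $M$}).\]

The same $D$ and $C$ can be used for $\GG$ and $\GG'$. The two resulting colored graphs have isomorphic universal covers, and in both the weights and $r$ are the same functions of the color. Theorem~\ref{t:lei} and Lemma~\ref{l:model} now give a common subgroup of finite index.
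\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Combine Propositions~\ref{p:virt} and~\ref{p:cover} with Construction~\ref{c:dec}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:bull}]
The bull is a loose block graph. Its minimal graph is a single edge, with $\mu=2$, so it is rootable. The bull has diameter three, so it is not a join. A leaf and the cut vertex not adjacent to it form a dominated pair. Now apply Theorem~\ref{t:rigid}.

For $n\ge3$ and $L\ge2$, take cliques $B_1,\dots,B_L$ of size $n$ and distinct vertices $c_1,\dots,c_L$ with $c_i\in B_i$. Glue $B_{i+1}$ to $B_i$ at $c_i$ for $i<L$, and attach a pendant edge at $c_L$. This loose block graph has diameter at least three, and the leaf and $c_{L-1}$ form a dominated pair. Its decomposition graph is the path $B_1,c_1,\dots,B_L,c_L$.

The type of a vertex determines its distance to $B_1$, the only piece of valence one. So the minimal graph is this path, all its numbers $\mu$ equal $1$, and Theorem~\ref{t:rigid} applies. By the last sentence of Theorem~\ref{t:msw} and Step 1 above, quasi-isometric groups in this family have the same minimal graph. Hence they have the same $L$.
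\end{proof}

\section{Right-angled Artin groups of weak type II}\label{s:weak}

In this section we prove Theorem~\ref{t:weak}. Throughout, $\{i,j,l\}=\{1,2,3\}$.

\begin{lem}\label{l:type}
The graph $\Gamma(m)$ has weak type II.
\end{lem}

\begin{proof}
The common neighbors of $a$ and $b$ are $x_1,x_2,x_3$, and after removing these the ears still connect the graph. Any other non-adjacent pair contains a vertex of an ear. By symmetry we may take it to be a vertex $z$ with $\lk(z)=\{x_i,a,z'\}$. The only common neighbors of $a$ and $z'$ are $z$ and $x_i$. So the common link of the pair lies in $\{x_i,a\}$ or in $\{x_i,z'\}$.

In the first case, every remaining ear vertex is connected to $b$ along its ear. In the second case, every remaining ear vertex is adjacent to $a$ or $b$. In both cases the remaining vertices outside the ears are adjacent or equal to $x_j$.
\end{proof}

Put $Z=\gen{x_1,x_2,x_3}$ and $F=\gen{a,b}$. For an ear of type $i$, put $P=\gen{a,z,z',b}$ and $E=\gen{x_i}\times P$. Then $A_{\Gamma(m)}$ is the fundamental group of a star-shaped tree of groups. The center carries $Z\times F$, and each ear gives a leaf carrying $E$, attached along $\gen{x_i}\times F$. We call the two kinds of vertices of the Bass-Serre tree \emph{central vertices} and \emph{ear vertices}.

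\subsection{Construction of the quasi-isometry}
The following use of Hall's marriage theorem is standard; compare \cite{Why}.

\begin{lem}\label{l:hall}
Let $L$ be a linear map of $\mathbb R^2$ with determinant $p/p'$, where $p,p'$ are positive integers. There is a bijection
\[\beta\colon\ZZ^2\times\{1,\dots,p\}\to\ZZ^2\times\{1,\dots,p'\}\]
such that the first coordinate of $\beta(\xi,s)$ is at bounded distance from $L\xi$.
\end{lem}

\begin{proof}
Join $(\xi,s)$ to $(\xi',s')$ when $L(\xi+[0,1)^2)$ meets $\xi'+[0,1)^2$. This gives a locally finite bipartite graph. The parallelograms belonging to $k$ elements of the source cover area at least $(k/p)(p/p')$. They meet at least $k/p'$ unit squares, so these elements have at least $k$ neighbors. The same holds in the other direction, so the graph has a perfect matching.
\end{proof}

\begin{prop}\label{p:qi}
The groups $A_{\Gamma(m)}$ and $A_{\Gamma(m')}$ are quasi-isometric.
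\end{prop}

\begin{proof}
Put $t_i=m_i/m_i'$ and $\rho_i=\sqrt{t_jt_l/t_i}$, so that $\rho_j\rho_l=m_i/m'_i$. Let $L_i$ be the diagonal map with entries $\rho_j,\rho_l$, and let $\beta_i$ be given by Lemma~\ref{l:hall} with $p=m_i$ and $p'=m_i'$.

Let $X$ be the disjoint union of the Cayley graphs of all cosets of vertex groups of $A_{\Gamma(m)}$, with an edge joining the two copies of each element that lies in two adjacent cosets. The group acts properly and cocompactly on $X$. Define $X'$ in the same way from $\Gamma(m')$.

We choose coordinates on these cosets. Root the Bass-Serre tree at $Z\times F$, with base point $1$, and fix a left transversal $Q$ for $F$ in $P$ that contains $1$.

The ear vertices of type $i$ adjacent to a central vertex with base point $g$ are the cosets $g\xi E$. Here $\xi\in\gen{x_j,x_l}=\ZZ^2$, and $E$ belongs to one of the $m_i$ ears. We index these by $\ZZ^2\times\{1,\dots,m_i\}$, and give each child the base point $g\xi$. The central vertices adjacent to an ear vertex with base point $h$ are the cosets $hq(Z\times F)$, for $q\in Q$. We give each child the base point $hq$. The parent of a vertex then has $\xi=0$ or $q=1$.

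In the resulting coordinates, the edges from a coset to a child join
\[\xi x_i^nw\ \text{ to }\ x_i^nw,\qquad\text{or}\qquad x_i^nqw\ \text{ to }\ x_i^nw,\qquad n\in\ZZ,\ w\in F.\]

We build an isomorphism of the two Bass-Serre trees outward from the roots. At ear vertices we match equal values of $q$. At central vertices we match the neighbors of type $i$ by $\beta_i$, composed with a transposition if necessary so that parent goes to parent. Parents have $\xi=0$, so the modified bijections stay uniformly close to $L_i$.

Map each coset to the matched coset by replacing the exponent $n$ of every $x_i$ with $\lfloor\rho_in\rfloor$, and keeping the coordinate in $F$ or $P$. These maps are quasi-isometries with uniform constants. An edge from an ear coset to a child goes to an edge. The endpoints of an edge from a central coset to a child go to points whose distance is at most the displacement of the bijection from $L_i$ plus a constant. So the map $X\to X'$ is coarsely Lipschitz. The same construction, with the inverse tree isomorphism and the numbers $\rho_i^{-1}$, gives a coarsely Lipschitz coarse inverse.
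\end{proof}

\subsection{The commensurability invariant}

\begin{prop}\label{p:sq}
If $A_{\Gamma(m)}$ and $A_{\Gamma(m')}$ are commensurable, then $m_1m_2m_3/m'_1m'_2m'_3$ is a rational square.
\end{prop}

\begin{proof}
Let $\theta\colon K\to K'$ be an isomorphism between subgroups of finite index. By a \emph{flat} we mean a conjugate of $A_\sigma$, where $\sigma$ is a maximal clique. By Lemma~\ref{l:type}, Theorem~\ref{t:huang} and Proposition~\ref{p:par}(4), there is an equivariant bijection $R\mapsto R'$ between flats with $\theta(K\cap R)=K'\cap R'$. We show that the flats determine the Bass-Serre tree.

The maximal cliques are $\{x_1,x_2,x_3,a\}$, $\{x_1,x_2,x_3,b\}$, and three triangles for each ear. For a clique $\tau$, the group $A_\tau$ lies in more than one flat exactly when $\tau^\perp$ is not a clique. Inspecting the graph gives the following.
\begin{enumerate}
\item The intersections of two distinct flats that have rank three are the conjugates of $Z$.
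\item The nontrivial intersections of $Z$ with flats of rank three are $\gen{x_1}$, $\gen{x_2}$ and $\gen{x_3}$.
\item The intersections of two distinct flats that have rank two and lie in no flat of rank four are the conjugates of the groups $\gen{x_i,z}$ and $\gen{x_i,z'}$ of the ears. We call these \emph{spines}.
\end{enumerate}

The normalizer of $Z$ is $Z\times F$, so the conjugates of $Z$ correspond to the central vertices.

To recover the ear vertices, join two spines when they commute. The two standard spines of an ear commute, and each generator of its group $E$ centralizes one of them. So their $E$-conjugates form a connected set. The normalizers of these spines lie in $E$, and by Proposition~\ref{p:par}(2) the ear group $E$ contains no other spines. Hence this set is a component, and its stabilizer is $E$. So the components correspond to the ear vertices.

An adjacent central vertex and ear vertex have common stabilizer conjugate to $\gen{x_i}\times F$, which is non-abelian. If they are not adjacent, the common stabilizer fixes two edges at some ear vertex. It then lies in a conjugate of $\gen{x_i}\times(F\cap qFq^{-1})$ with $q\in P\setminus F$. Since $F$ is its own normalizer in $P$, the group $F\cap qFq^{-1}$ is a proper parabolic subgroup of $F$. So it is cyclic, and the common stabilizer is abelian. It follows that $\theta$ induces an equivariant isomorphism of the Bass-Serre trees.

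Write $K\cap\gen{x_i}=\gen{x_i^{f_i}}$ and $Z_0=\gen{x_1^{f_1},x_2^{f_2},x_3^{f_3}}$. The ear vertices adjacent to $Z\times F$ whose stabilizers contain $x_i^{f_i}$ are those of type $i$. They are indexed by $\gen{x_j,x_l}\times\{1,\dots,m_i\}$, so $Z_0$ has $m_if_jf_l$ orbits on them.

By (1) and (2), the map $\theta$ takes this configuration to one of the same kind in $A_{\Gamma(m')}$, possibly permuting the three indices. Multiplying the three orbit counts gives
\[m_1m_2m_3\,(f_1f_2f_3)^2=m'_1m'_2m'_3\,(f'_1f'_2f'_3)^2\]
for some positive integers $f_i'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weak}]
By Lemma~\ref{l:type} and Propositions~\ref{p:qi} and~\ref{p:sq}, it remains to construct commensurations. Lemma~\ref{l:double}, applied at $x_i$, multiplies $m_j$ and $m_l$ by $k$. So for any positive integers $k_1,k_2,k_3$, the graph with $m_ik_jk_l$ ears of type $i$ defines a finite index subgroup of $A_{\Gamma(m)}$. If $t_1t_2t_3$ is a rational square, then the numbers $\rho_i$ of Proposition~\ref{p:qi} are rational. Writing $\rho_i=k_i'/k_i$ gives $m_ik_jk_l=m_i'k_j'k_l'$ for all $i$.
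\end{proof}

\section{Two-dimensional right-angled Artin groups}\label{s:two}

In this section we prove Theorem~\ref{t:two}. We add vertices to the graph without changing the quasi-isometry type, and then show that the commensurability class must eventually change.

\subsection{Cloning a dominated vertex}
The next lemma adapts the free product construction of Papasoglu-Whyte \cite{PW}. A similar cloning operation for right-angled Coxeter groups appears in \cite{CDEK}.

\begin{lem}\label{l:clone}
Let $(u,v)$ be a dominated pair in $\Gamma$, and let $\Gamma^+$ be obtained by adding a vertex $u'$ with link $S=\lk(u)$. Then $A_\Gamma$ and $A_{\Gamma^+}$ are quasi-isometric.
\end{lem}

\begin{proof}
We first construct a bilipschitz bijection $\psi\colon\gen{u,v}\to\gen{u,u',v}$ of free groups with $\psi(1)=1$ and $\psi(gv)=\psi(g)v$.

The Cayley tree of $\gen{u,v}$ is a union of $v$-lines, and each vertex meets two other edges. Root this tree of lines at $\gen v$. Number the vertices of each line consecutively by $\ZZ$, with the edge to the parent at $0$. At every vertex, choose one child line attached there and call it the \emph{donor}. At each vertex with nonzero number, exactly one child is not a donor.

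Treat the lines in order of their original depth. Suppose that a vertex $p$ of the current line meets $4-t$ edges off the line. Detach the non-donor children at the vertices $1,\dots,t$ of the donor at $p$, and attach them to $p$ by their vertices $0$. A line loses edges only to its original parent, which is treated earlier, and it loses at most one edge per vertex. So $t$ is always $2$ or $3$.

The result is a tree of lines in which each vertex meets four edges off its line. This tree is isomorphic to the Cayley tree of $\gen{u,u',v}$, by a map preserving the base point and the oriented lines. Each edge of the old or the new tree has endpoints at distance at most $5$ in the other tree. This gives $\psi$.

Now write $A_\Gamma=G_1*_JG_2$, where $G_1=A_{\Gamma-u}$, $G_2=A_S\times\gen{u,v}$ and $J=A_S\times\gen v$. Similarly $A_{\Gamma^+}=G_1*_JG_2^+$, where $G_2^+=A_S\times\gen{u,u',v}$. Extend $\psi$ by the identity on $A_S$. It then commutes with right multiplication by $J$, so it takes a left transversal for $J$ in $G_2$ to one in $G_2^+$.

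Applying $\psi$ to the $G_2$-letters of normal forms defines a bijection $\Psi\colon A_\Gamma\to A_{\Gamma^+}$. Up to left translations, $\Psi$ is the identity on each coset of $G_1$ and is $\psi$ on each coset of $G_2$. Every edge of the Cayley graph lies in such a coset, so $\Psi$ is Lipschitz. The same argument applies to $\Psi^{-1}$.
\end{proof}

\subsection{Commensurability invariants}
In this subsection all graphs are triangle-free. A nonempty set $T$ of vertices is \emph{closed} if $T^\perp\neq\varnothing$ and $T^{\perp\perp}=T$. A closed set spans no edge. A nonempty intersection of closed sets is closed, and $Y^\perp$ is closed whenever $Y$ and $Y^\perp$ are nonempty. A \emph{factor} is a conjugate of $A_T$, where $T$ is closed and $|T^\perp|\ge2$.

Fix an isomorphism $\theta\colon K\to K'$ between finite index subgroups of $A_\Gamma$ and $A_\Lambda$, and let $\lambda$ be the number of vertices of $\Lambda$.

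\begin{lem}\label{l:factor}
There is a bijection $B\mapsto B'$ between the factors of $A_\Gamma$ and those of $A_\Lambda$ such that $\theta(K\cap B)=K'\cap B'$.
\end{lem}

\begin{proof}
It suffices to show that the factors are exactly the centralizers in $A_\Gamma$ of the groups $[L,L]$, where $L\le K$ is non-abelian and is centralized by a nontrivial element of $K$.

Let $L$ be such a subgroup. By Proposition~\ref{p:par}(5), after conjugating we have $L\le\ZZ\times A_W$, where $W$ spans no edge. So $[L,L]$ is a non-abelian subgroup of the free group $A_W$. The centralizer of a nontrivial $h\in[L,L]$ is $R_h\times P_h$. Here $R_h\le A_W$ is cyclic, and $P_h$ is a free parabolic subgroup killed by the retraction onto $A_W$. An element centralizing $[L,L]$ retracts into every $R_h$, and hence to the identity. So the centralizer of $[L,L]$ is $\bigcap_hP_h$, a nontrivial free parabolic subgroup.

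After conjugating again, this centralizer is $A_T$. The group $L$ normalizes it, so $L\le A_T\times A_{T^\perp}$. The first coordinate of an element of $[L,L]$ is central in $A_T$ and lies in its commutator subgroup, so it is trivial. Thus $[L,L]\le A_{T^\perp}$. This gives $|T^\perp|\ge2$, and it also shows that $A_{T^{\perp\perp}}$ centralizes $[L,L]$. So $T$ is closed.

Conversely, given a factor $A_T$, take $L=K\cap A_{T^\perp}$. For a suitable $k$, the group $[L,L]$ contains $[s^k,t^k]$ for all distinct $s,t\in T^\perp$. By the description above, its centralizer lies in every $A_{\{s,t\}^\perp}$, and so it equals $A_T$. Conjugate factors are handled in the same way.
\end{proof}

For a factor $B$, put
\[\rho(B)=\frac{[B':K'\cap B']}{[B:K\cap B]}.\]
If $A_T$ is a factor, let $\bar\rho(T)$ be the average of $\rho(xA_Tx^{-1})$ over the finitely many cosets $Kx$. For a closed set $W$ with $|W|\geq2$, put
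\[\delta(W)=\frac{1}{|W|-1}\sum_Y(|Y|-1),\]
where $Y$ runs over the minimal closed sets properly contained in $W$.

\begin{lem}\label{l:count}
Let $W$ be a closed set of $\Gamma$ with $|W|\ge2$.
\begin{enumerate}
\item If $A_W$ is a factor, then $\bar\rho(W)\le|W|-1$.
\item We have $\delta(W)=\delta(W')$ for some closed set $W'$ of $\Lambda$.
\item If $W$ has a closed proper subset, then
\[\frac{|W|-1}{\lambda}\le\sum_{Y\subsetneq W\ \mathrm{closed}}\bar\rho(Y)\le2^\lambda(|W|-1).\]
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) follows by comparing the Euler characteristics of the isomorphic non-abelian free groups $K\cap B$ and $K'\cap B'$, where $B$ is a conjugate of $A_W$.

For the other statements, let $B=xA_{W^\perp}x^{-1}$. This is a factor, and the quotient of its normalizer by $B$ is a copy of the free group $A_W$. Let $K_B$ be the image in this quotient of the normalizer of $B$ in $K$, and let $d$ be its index. Define $W'$, $K'_{B'}$ and $d'$ in the same way from $B'$. Since $\theta$ induces an isomorphism $K_B\cong K'_{B'}$, we have
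\begin{equation}\label{e:chi}
d\,(|W|-1)=d'\,(|W'|-1).
\end{equation}

Let $\PP$ be the set of factors $P\neq B$ that commute with $B$ and whose image in the quotient has infinite index. By Proposition~\ref{p:par}(2), these are the groups $xyA_Yy^{-1}x^{-1}$ with $y\in A_W$ and $Y\subsetneq W$ closed. We identify them with their images in the quotient. The map $P\mapsto P'$ is an equivariant, inclusion-preserving bijection from $\PP$ to the corresponding set for $B'$.

Each $P\in\PP$ is its own normalizer in the quotient. So its stabilizer in $K_B$ is $K_B\cap P$. Put $j(P)=[P:K_B\cap P]$. For fixed $Y$, the $K_B$-orbit of $P$ accounts for $j(P)$ of the $d$ cosets of $K_B$. Hence the numbers $j(P)$, taken over the orbits belonging to $Y$, sum to $d$.

Now sum the rank minus one of the stabilizers, over the orbits of minimal elements of $\PP$. The result is $d(|W|-1)\delta(W)$. This sum is preserved by $\theta$, so \eqref{e:chi} gives (2).

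The map $\theta$ matches the stabilizers, and also matches their subgroups $K\cap P$ and $K'\cap P'$. Therefore $j(P')=\rho(P)j(P)$. Average $\rho(xyA_Yy^{-1}x^{-1})$ over the $A_W$-orbit of the coset $Kx$, and sum over $Y$. We obtain
\[\frac1d\sum_{\text{orbits}}j(P)\rho(P)=\frac1d\sum_{\text{orbits}}j(P')=p\,\frac{d'}{d}=p\,\frac{|W|-1}{|W'|-1},\]
where $p$ is the number of closed proper subsets of $W'$. Since $\PP$ is nonempty, $1\le p\le2^\lambda$. Also $1\le|W'|-1\le\lambda$. Averaging over $Kx$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
Let $(u,v)$ be a dominated pair, and put $S=\lk(u)$ and $U=S^\perp$. Both sets are closed, and $u,v\in U$.

We first arrange that every $c\in U$ with a neighbor outside $S$ has such a neighbor of valence at least two. If all neighbors of $c$ outside $S$ are leaves, choose one of them, $w$, and apply Lemma~\ref{l:double} at $w$ with $k=2$. The new graph is the double of $\Gamma$ along the edge $\{w,c\}$. It is connected, triangle-free and not a join. The sets $S$ and $U$ are unchanged, and so are the links of the vertices of $U$ other than $c$. The vertex $c$ is now adjacent to the second copy of $S$, whose vertices are not leaves. Repeating this at most $|U|$ times gives the claim.

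Let $\Gamma_n$ be obtained from $\Gamma$ by adding $n$ vertices with link $S$. Let $U_n$ be $U$ together with these vertices. By Lemma~\ref{l:clone}, the groups $A_{\Gamma_n}$ are all quasi-isometric to $A_\Gamma$. It suffices to show that, for a fixed triangle-free graph $\Lambda$, the group $A_{\Gamma_n}$ is commensurable to $A_\Lambda$ for only finitely many $n$. Suppose that it is, and apply Lemma~\ref{l:count} to $\Gamma_n$.

\smallskip\noindent
\emph{Case 1: Every vertex of $U$ has link $S$.}
Since $\Gamma$ is connected and not a join, some $s\in S$ has a neighbor outside $U$. Let $W_n$ be the link of $s$ in $\Gamma_n$. It is closed, and it properly contains the minimal closed set $U_n$. Minimal closed sets are pairwise disjoint, so
\[\frac{|U|+n-1}{|W_0|+n-1}\le\delta(W_n)\le\frac{|W_0|+n-2}{|W_0|+n-1}.\]
Thus $\delta(W_n)$ is less than $1$ and tends to $1$. By Lemma~\ref{l:count}(2), it lies in a finite set determined by $\Lambda$. So $n$ is bounded.

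\smallskip\noindent
\emph{Case 2: Some vertex of $U$ has a neighbor outside $S$.}
If $c$ is such a vertex, then $\lk(c)^\perp$ is a closed proper subset of $U_n$. Let $Y$ be any closed proper subset of $U_n$. Then $Y^\perp\supsetneq S$, so $Y$ contains none of the added vertices. Hence there are at most $2^{|U|}$ such sets.

If $|Y|\ge2$, then $\bar\rho(Y)\le|U|$ by Lemma~\ref{l:count}(1). If $Y=\{c\}$, then $c$ has a neighbor $w\notin S$ of valence at least two. The closed set $\lk(w)$ properly contains $Y$ and contains none of the added vertices. The upper bound in Lemma~\ref{l:count}(3), applied to $\lk(w)$, gives $\bar\rho(Y)\le2^\lambda|\Gamma|$, where $|\Gamma|$ is the number of vertices of $\Gamma$.

The lower bound in Lemma~\ref{l:count}(3), applied to $U_n$, now gives
\[n\le|U_n|-1\le\lambda\,2^{|U|+\lambda}\,|\Gamma|.\]
So $n$ is bounded in this case as well.
\end{proof}

\end{document}
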